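# A one-step proof of Hölder regularity for first-order local mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alharbi, Di Fazio, Gomes and Ucer proved that the value function of a weak solution of a stationary first-order local mean field game is locally Hölder continuous. Their theorem contains the elliptic De Giorgi–Nash theorem. We give a short proof of it in full generality. One test function and one use of the Sobolev–Poincaré inequality, applied to $u(x)-u(y)$, give an integral estimate that reproduces itself when the radius is halved. No preliminary $L^\infty$ estimate is needed, and there is no De Giorgi or Moser iteration.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be open. We consider the system
$$
H(x,Du,m)=0,\qquad -\operatorname{div}\big(mD_pH(x,Du,m)\big)=0\qquad\text{in }\Omega,
$$
with the hypotheses and the notion of solution of [1].

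**Hypotheses.** Fix $\alpha>1$, $0\le\tau<1$ and $\beta>\tau/(\alpha-1)$. Put
$$
\delta=\frac{\beta+\tau}{\alpha},\qquad \gamma=\frac{\beta+1}{\delta}>1,\qquad \gamma'=\frac{\gamma}{\gamma-1},
$$
and fix $0<\epsilon<\beta-\delta$ and $K\ge1$. The Hamiltonian $H:\Omega\times\mathbb R^d\times(0,\infty)\to\mathbb R$ is measurable. For a.e. $x$, both $H$ and $D_pH$ are continuous in $(p,m)$, and
$$
|D_pH(x,p,m)|\le K(m^{-1}+m^{-\tau})|p|^{\alpha-1}+K(m^{\beta-\delta}+m^{-1}),\tag{A1}
$$
$$
D_pH(x,p,m)\cdot p\ge \frac{|p|^\alpha}{K(m^\tau+1)}-K(m^{\beta-\delta-\epsilon}+1)|p|,\tag{A2}
$$
$$
H(x,0,m)\ge-K(m^\beta+1)\ \text{ for } m>0,\qquad H(x,0,m)\le-\frac{m^\beta}{K}\ \text{ for }m\ge K.\tag{A3}
$$

**Weak solutions.** A pair $(m,u)$ with $0\le m\in L^{\beta+1}_{\rm loc}(\Omega)$ and $u\in W^{1,\gamma}_{\rm loc}(\Omega)$ is a weak solution if there are measurable functions $h$ and $j$ with the following properties.

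- A.e. on $\{m>0\}$, we have $h=H(x,Du,m)=0$ and $j=mD_pH(x,Du,m)$.
- A.e. on $\{m=0\}$, we have $h\le0$. There $h(x)$ is a limit of $H(x,p_k,m_k)$ and $j(x)$ is a limit of $m_kD_pH(x,p_k,m_k)$, along possibly different sequences $(p_k,m_k)\to(Du(x),0)$ with $m_k>0$.
- $\operatorname{div}j=0$ in the sense of distributions.

We write $\operatorname{avg}_E$ for the mean over $E$, and use the normalized norm
$$
\|v\|_E=\big(\operatorname{avg}_E|v|^\gamma\big)^{1/\gamma}.
$$

**Theorem 1** ([1, Theorem 1.1]). *If $(m,u)$ is a weak solution, then $u$ has a locally Hölder continuous representative. More precisely, there are $\mu\in(0,1]$ and $C$, depending only on $d,\alpha,\beta,\tau,\epsilon,K$, such that*
$$
\sup_{B_R}|u|+R^\mu[u]_{C^{0,\mu}(B_R)}\le C\big(\|u\|_{B_{2R}}+R\big)\tag{1}
$$
*for all concentric balls $B_R\subset B_{2R}\subset\Omega$.*

Estimate (1) includes the quantitative form of the theorem given in [1, Lemma 3.8]. Section 3 reduces Theorem 1 to the following statement, which we prove in Sections 4 and 5.

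**Theorem 2.** *Let $\gamma>1$, $\Lambda>0$ and $\kappa\ge0$. Suppose that $u\in W^{1,\gamma}_{\rm loc}(\Omega)$ and $j\in L^{\gamma'}_{\rm loc}(\Omega;\mathbb R^d)$ satisfy*
$$
\operatorname{div}j=0,\qquad |Du|^\gamma+|j|^{\gamma'}\le\Lambda\,j\cdot Du+\kappa\quad\text{a.e.}\tag{2}
$$
*Then $u$ has a locally Hölder continuous representative, and (1) holds with $\mu$ and $C$ depending only on $d,\gamma,\Lambda,\kappa$.*

## 2. Earlier proofs and what is new

Theorem 1 contains the elliptic theorem of De Giorgi [4] and Nash [14]. Indeed, let $P(x)$ be a bounded, measurable, symmetric, uniformly elliptic matrix, and take
$$
H=(P(x)p\cdot p)^{3/4}-m^3,
$$
so that $\gamma=2$. Any $W^{1,2}_{\rm loc}$ solution of $\operatorname{div}(PDu)=0$ gives a weak solution with $m=(PDu\cdot Du)^{1/4}$ and $j=\frac32PDu$. A proof of Theorem 1 should therefore be compared with the simplest proofs of De Giorgi's theorem, as well as with [1].

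**Earlier proofs.**

- The proof in [1] follows Moser [13], Serrin [15] and Trudinger [17]. It uses Moser iteration for positive and negative powers, the John–Nirenberg theorem, the Harnack inequality, and then decay of the oscillation.
- The shortest classical route I know is Moser's first proof [12]. One proves an $L^\infty$ estimate for subsolutions by iteration. One applies it to $u$, and then to a logarithm of $\sup u-u$ or of $u-\inf u$, according to an alternative on the measure of level sets. Klaus and Liao [10] give a short version for De Giorgi classes, taking the $L^\infty$ estimate as known.
- Tilli [16] replaced the iteration behind the pointwise bound by a differential inequality. Høeg [6] carried this method over to the $p$-Laplace equation.

Each of these proofs first turns integral information at a fixed scale into a pointwise bound, and then runs an induction over scales. The recent formalization [2] has the same structure.

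**What is new.** Theorems 1 and 2 are known. The contribution is a proof in which the pointwise stage is absent. It rests on two observations.

1. The function $W(x,y)=u(x)-u(y)$ satisfies a condition of the form (2) in $2d$ variables, and it is antisymmetric. Every odd function of $W$ therefore has mean zero on $B\times B$. This removes the alternative on level sets, and the need to subtract a constant from $u$ at each scale.
2. The usual induction hypothesis $\operatorname{osc}u\le L$ says that $(W-L)_+=0$. It is enough to propagate the weaker statement $\|(W-L)_+\|\le2$. If Moser's logarithm is continued linearly above the level $L$, a single use of the Sobolev–Poincaré inequality does this.

Only the induction over scales remains, and local boundedness is obtained at the end together with continuity. To my knowledge this argument is new. The reduction to (2) follows the idea of [1], shortened by a change of variables. The Harnack inequality of [1] is not needed and is not reproved.

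**Borrowed ideas.** The logarithmic test function is Moser's [12]. Doubling the variables to prove Hölder estimates is familiar from viscosity solutions [7]. Controlling an integral excess above a level along shrinking balls is in the spirit of Kilpeläinen and Malý [9]. The last step is the criterion of Campanato [3] and Meyers [11], whose short proof we include.

**Tools.** We use basic calculus in Sobolev spaces, Lebesgue's differentiation theorem, and the following form of the Sobolev–Poincaré inequality [5, Lemmas 7.12 and 7.16]. Let $U\subset\mathbb R^N$ be bounded, open and convex, with $N\ge2$. Let $\gamma>1$ and $q=\gamma N/(N-1)$. Then
$$
\|G\|_{L^q(U)}\le C(U,\gamma)\|DG\|_{L^\gamma(U)}\qquad\text{if }G\in W^{1,\gamma}(U)\text{ and }\int_UG=0.\tag{SP}
$$
In particular, we do not use the John–Nirenberg theorem [8].

## 3. Reduction of Theorem 1 to Theorem 2

Put $M=\max(1,m)$ and $s=|p|/M^\delta$. Since $\alpha\delta=\beta+\tau$, hypotheses (A1) and (A2) give
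$$
|mD_pH|\le2KM^{\beta+1-\delta}(s^{\alpha-1}+1),\tag{3}
$$
$$
D_pH\cdot p\ge M^\beta\Big(\frac{s^\alpha}{2K}-2KM^{-\epsilon}s\Big).\tag{4}
$$
Inserting these bounds and (A3) into $H(x,p,m)=H(x,0,m)+\int_0^1D_pH(x,tp,m)\cdot p\,dt$, we get
$$
H\ge M^\beta\Big(\frac{s^\alpha}{2K\alpha}-2Ks-2K\Big),\tag{5}
$$
$$
H\le M^\beta\Big(2K(s^\alpha+s)-\frac1K\Big)\qquad\text{if }m\ge K.\tag{6}
$$

Now take $p=Du(x)$ and $m=m(x)$ for a weak solution. The right sides of (3) and (5) are continuous in $(p,m)$ up to $m=0$. These two bounds therefore hold for $j$ and $h$ on $\{m=0\}$ as well. All constants below depend only on $\alpha,\beta,\tau,\epsilon,K$.

Since $h\le0$ and $\alpha>1$, (5) gives $s\le C$. By (3) and the identities $\delta\gamma=(\beta+1-\delta)\gamma'=\beta+1$,
$$
|Du|^\gamma+|j|^{\gamma'}\le CM^{\beta+1}.\tag{7}
$$
In particular, $j\in L^{\gamma'}_{\rm loc}$.

Where $m\ge K$ we have $h=0$, so (6) gives $s\ge s_0$ for a constant $s_0>0$. Choose $m_0\ge K$ with $2Km_0^{-\epsilon}\le s_0^{\alpha-1}/(4K)$. Where $m\ge m_0$, (4) gives
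$$
j\cdot Du\ge cM^{\beta+1},\qquad c=\frac{s_0^\alpha}{4K}.
$$
Where $m<m_0$, we have $M\le m_0$, and $|Du|$ and $|j|$ are bounded by (7). Thus $M^{\beta+1}\le c^{-1}j\cdot Du+C$ a.e. in $\Omega$. Together with (7), this proves (2). ∎

## 4. The one-step lemma

In this section the balls are centered at the origin, and $Q_r=B_r\times B_r\subset\mathbb R^{2d}$.

**Lemma 3.** *There is $L\ge1$, depending only on $d,\gamma,\Lambda,\kappa$, with the following property. If $u\in W^{1,\gamma}(B_1)$ and $j\in L^{\gamma'}(B_1;\mathbb R^d)$ satisfy (2), and $W(x,y)=u(x)-u(y)$, then*
$$
\|(W-L)_+\|_{Q_1}\le2\quad\Longrightarrow\quad\|(W-L)_+\|_{Q_{1/2}}\le\tfrac12 .
$$

*Proof.* Let $L\ge1$, to be chosen at the end. In this proof the constants $C$ depend only on $d,\gamma,\Lambda,\kappa$, and **not on $L$**.

The field $J(x,y)=(j(x),-j(y))$ is divergence free in $Q_1$, by Fubini's theorem. Also $DW=(Du(x),-Du(y))$. Adding the inequalities (2) at $x$ and at $y$ gives
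$$
|DW|^\gamma+|J|^{\gamma'}\le2^{\gamma+\gamma'}(\Lambda\,J\cdot DW+2\kappa).\tag{8}
$$

*The test function.* Define
$$
a(t)=\frac1{1+(L-t)_+},\qquad f(t)=\int_{-\infty}^ta(\xi)^\gamma\,d\xi=a(t)^{\gamma-1}\Big(\frac1{\gamma-1}+(t-L)_+\Big).
$$
Fix $\eta\in C_c^\infty(Q_1)$ with $0\le\eta\le1$ and $\eta=1$ on $Q_{1/2}$. Put $\omega=\eta\,a(W)$, so that $0\le\omega\le1$.

The function $f$ is $C^1$ with $0<f'\le1$. Hence $\eta^\gamma f(W)$ lies in $W^{1,\gamma}(Q_1)$ and has compact support. By density we may test $\operatorname{div}J=0$ with it:
$$
\int_{Q_1}\omega^\gamma J\cdot DW=-\gamma\int_{Q_1}\omega^{\gamma-1}\Big(\frac1{\gamma-1}+(W-L)_+\Big)J\cdot D\eta .
$$
By (8) and Young's inequality,
$$
\begin{aligned}
\int_{Q_1}\omega^\gamma\big(|DW|^\gamma+|J|^{\gamma'}\big)
&\le C+C\int_{Q_1}\omega^{\gamma-1}|J|\,\big(1+(W-L)_+\big)\\
&\le C+\int_{Q_1}\omega^\gamma|J|^{\gamma'}+C\int_{Q_1}\big(1+(W-L)_+\big)^\gamma .
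\end{aligned}
$$
The integrals of $\omega^\gamma|J|^{\gamma'}$ are finite and cancel. The last integral is at most $C$ by hypothesis. Therefore
$$
\int_{Q_{1/2}}a(W)^\gamma|DW|^\gamma\le C.\tag{9}
$$

*The Sobolev–Poincaré inequality.* Let $g(t)=\int_0^ta(|\xi|)\,d\xi$. This function is odd, increasing, Lipschitz and $C^1$. Put $G=g(W)$.

Exchanging $x$ and $y$ reverses the signs of $W$ and $G$, and preserves $|DG|=a(|W|)|DW|$. So $G$ has mean zero on $Q_{1/2}$, and by (9),
$$
\int_{Q_{1/2}}|DG|^\gamma\le2\int_{Q_{1/2}\cap\{W\ge0\}}a(W)^\gamma|DW|^\gamma\le C.
$$
By (SP), $\int_{Q_{1/2}}|G|^q\le C$, where $q=2d\gamma/(2d-1)>\gamma$.

Finally, put $T=g(L)=\log(1+L)$. Since $g'=1$ on $[L,\infty)$, we have $(W-L)_+=(G-T)_+$. Hence
$$
\operatorname{avg}_{Q_{1/2}}(W-L)_+^\gamma\le T^{\gamma-q}\operatorname{avg}_{Q_{1/2}}|G|^q\le\frac{C}{(\log(1+L))^{q-\gamma}} .
$$
Choose $L$ so large that the right side is at most $2^{-\gamma}$. ∎

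## 5. Proof of Theorem 2

Fix $L$ from Lemma 3. From now on constants may depend on $L$, so they still depend only on $d,\gamma,\Lambda,\kappa$. Given $B_{2R}\subset\Omega$, set
$$
\lambda=1+\frac1L\in(1,2],\qquad\mu=\log_2\lambda,\qquad r_n=2^{-n}R,\qquad A=R+2^{d/\gamma}\|u\|_{B_{2R}}.
$$
We may assume $A<\infty$. This is automatic if $B_{2R}\Subset\Omega$.

*Induction over scales.* Fix $z\in B_R$. Then $B_R(z)\Subset B_{2R}$ and $\|u\|_{B_R(z)}\le A$. For $n\ge0$ and $x,y$ in the unit ball, put
$$
u_n(x)=\frac{\lambda^n}{A}\,u(z+r_nx),\qquad W_n(x,y)=u_n(x)-u_n(y).
$$
We have $Du_n(x)=\sigma_nDu(z+r_nx)$, where $\sigma_n=\lambda^nr_n/A\le1$. So $u_n$ and $j_n(x)=\sigma_n^{\gamma-1}j(z+r_nx)$ satisfy (2), with $\kappa$ replaced by $\sigma_n^\gamma\kappa\le\kappa$. Lemma 3 therefore applies to every $u_n$. We claim that
$$
\|(W_n-L)_+\|_{Q_1}\le2\qquad\text{for all }n\ge0.\tag{10}
$$

For $n=0$, we have $\|W_0\|_{Q_1}\le2\|u_0\|_{B_1}\le2$. Suppose that (10) holds for $n$. Note that $W_{n+1}(x,y)=\lambda W_n(x/2,y/2)$ and $\lambda t-L=\lambda(t-L)+1$. By Lemma 3,
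$$
\|(W_{n+1}-L)_+\|_{Q_1}\le\lambda\|(W_n-L)_+\|_{Q_{1/2}}+1\le2\cdot\tfrac12+1=2.
$$
This proves (10).

By antisymmetry and (10), $\operatorname{avg}_{Q_1}|W_n|=2\operatorname{avg}_{Q_1}(W_n)_+\le2(L+2)$. In terms of $u$, this reads
$$
\operatorname{avg}_{B_{r_n}(z)\times B_{r_n}(z)}|u(x)-u(y)|\le2(L+2)A\lambda^{-n}\qquad(z\in B_R,\ n\ge0).\tag{11}
$$

*From averages to Hölder continuity.* Let $v_n(z)=\operatorname{avg}_{B_{r_n}(z)}u$. If $z,z'\in B_R$ and $|z-z'|\le r_{n+1}$, then $B_{r_{n+1}}(z')\subset B_{r_n}(z)$, with volume ratio $2^{-d}$. So (11) gives
$$
|v_{n+1}(z')-v_n(z)|\le CA\lambda^{-n}.\tag{12}
$$

Taking $z'=z$ shows that $v_n$ converges uniformly on $B_R$ to a function $v$, with $|v-v_n|\le CA\lambda^{-n}$. By Lebesgue's differentiation theorem, $v=u$ a.e. Since $|v_0|\le A$, we also have $|v|\le CA$.

If $0<|z-z'|\le R/2$, choose $n\ge0$ with $r_{n+2}<|z-z'|\le r_{n+1}$. Then (12) and the bound on $|v-v_n|$ give
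$$
|v(z)-v(z')|\le CA\lambda^{-n}=CA\Big(\frac{r_n}{R}\Big)^\mu\le CA\Big(\frac{|z-z'|}{R}\Big)^\mu .
$$
If $|z-z'|>R/2$, the same final bound follows from $|v|\le CA$. This proves (1).

The continuous representatives obtained on different balls agree on overlaps, so they define a locally Hölder continuous representative on $\Omega$. This proves Theorem 2 and, by Section 3, Theorem 1. ∎

## References

1. A. M. Alharbi, G. Di Fazio, D. A. Gomes, M. Ucer, *Regularity for weak solutions to first-order local mean field games*, NoDEA Nonlinear Differential Equations Appl. 32 (2025); arXiv:2411.15174. Numbering refers to the arXiv version.
2. S. Armstrong, J. Kempe, *Formalization of De Giorgi–Nash–Moser theory in Lean*, arXiv:2604.05984 (2026).
3. S. Campanato, *Proprietà di hölderianità di alcune classi di funzioni*, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 175–188.
4. E. De Giorgi, *Sulla differenziabilità e l'analiticità delle estremali degli integrali multipli regolari*, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) 3 (1957), 25–43.
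5. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
6. F. A. Høeg, *Hölder continuity for the $p$-Laplace equation using a differential inequality*, arXiv:2006.15341 (2020).
7. H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.
8. F. John, L. Nirenberg, *On functions of bounded mean oscillation*, Comm. Pure Appl. Math. 14 (1961), 415–426.
9. T. Kilpeläinen, J. Malý, *The Wiener test and potential estimates for quasilinear elliptic equations*, Acta Math. 172 (1994), 137–161.
10. C. Klaus, N. Liao, *A short proof of Hölder continuity for functions in DeGiorgi classes*, Ann. Acad. Sci. Fenn. Math. 43 (2018), 931–934.
11. N. G. Meyers, *Mean oscillation over cubes and Hölder continuity*, Proc. Amer. Math. Soc. 15 (1964), 717–721.
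12. J. Moser, *A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations*, Comm. Pure Appl. Math. 13 (1960), 457–468.
13. J. Moser, *On Harnack's theorem for elliptic differential equations*, Comm. Pure Appl. Math. 14 (1961), 577–591.
14. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.
15. J. Serrin, *Local behavior of solutions of quasi-linear equations*, Acta Math. 111 (1964), 247–302.
16. P. Tilli, *Remarks on the Hölder continuity of solutions to elliptic equations in divergence form*, Calc. Var. Partial Differential Equations 25 (2006), 395–401.
17. N. S. Trudinger, *On Harnack type inequalities and their application to quasilinear elliptic equations*, Comm. Pure Appl. Math. 20 (1967), 721–747.
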